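\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}

\title{A Short Proof That Chernoff's Density Is Strongly Log-Concave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Zhou (2026) proved that Chernoff's density is strongly log-concave, as Balabdaoui and Wellner (2014) had conjectured. We give a short proof of their full theorem, using Pr\'ekopa's theorem and the sign of one $3\times3$ determinant.
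\end{abstract}

\section{Introduction}

Chernoff's density $f$ is the density of the point at which $W(t)-t^2$ attains its maximum, where $W$ is a standard two-sided Brownian motion started at the origin. It was introduced in~\cite{Chernoff} and describes the limiting error of many estimators of monotone functions. Balabdaoui and Wellner~\cite{BW} established its log-concavity and conjectured that $-(\log f)''$ has a positive lower bound, a property called strong log-concavity. Zhang and Zhou~\cite{ZZ} recently confirmed this.

To state their result, recall Groeneboom's formula~\cite{Groeneboom}
\begin{equation}\label{eq:fg}
    f(x)=\frac12\,g(x)g(-x),
    \qquad
    g(x)=\frac1{2\pi}\int_{\R}\frac{2^{1/3}e^{-iux}}{\Ai(2^{-1/3}iu)}\dd u,
\end{equation}
in which $\Ai$ denotes the Airy function. Write
\[
    v(x):=-(\log g)''(x),
    \qquad
    \kappa(x):=-(\log f)''(x)=v(x)+v(-x).
\]
In~\cite{ZZ} the function $g$ is rescaled to have integral one, which leaves $v$ unchanged.

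\begin{theorem}[Zhang and Zhou~\cite{ZZ}]\label{thm:main}
For every $x\in\R$,
\[
    v(x)>0,\qquad v(x)\ge4x,\qquad \kappa(x)>4|x|.
\]
Moreover $\inf_{x\in\R}\kappa(x)>0$, so $f$ is strongly log-concave.
\end{theorem}

As in~\cite{ZZ}, everything follows from the two bounds on $v$, but we reach both by different arguments. Section~\ref{sec:known} collects the known facts about $g$ that we use. In Section~\ref{sec:det} we show that a zero of $v$ would make a $3\times3$ minor of the kernel $g(x-y)$ negative, which is impossible. In Section~\ref{sec:tails} we observe that $v(x)\ge4x$ just says that $e^{2x^3/3}g(x)$ is log-concave. This function is a limit of rescaled Gaussian measures of sections of convex sets, so Pr\'ekopa's theorem applies.

The proof in~\cite{ZZ} obtains the first bound by removing one term from a random series of exponential variables, studying the support and regularity of the remainder, and analyzing a tilted hazard rate. It obtains the second from a convolution identity of Menon and Srinivasan~\cite{MS}, verified with Laplace transforms and a Riccati equation. None of these steps is needed here. The sharper conjecture of~\cite{BW} that $\kappa$ is smallest at the origin is not part of Theorem~\ref{thm:main}, and we do not address it.

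\paragraph{AI Usage.}
This note, including its proofs, was written by an AI system.

\section{The one-sided factor}\label{sec:known}

We quote two published properties of $g$.

\paragraph{Total positivity.}
The function $g$ is a P\'olya frequency function~\cite[Proposition~2.2]{BW}; this is Schoenberg's theorem~\cite{Schoenberg} applied to the Hadamard product of $\Ai$. That is,
\begin{equation}\label{eq:tp}
    \det\bigl[g(x_i-y_j)\bigr]_{i,j=1}^n\ge0
    \qquad\text{whenever } x_1<\dots<x_n,\quad y_1<\dots<y_n.
\end{equation}
In particular, $g$ is a nonnegative, integrable, log-concave function. We use~\eqref{eq:tp} only for $n\le3$.

\paragraph{Probabilistic meaning.}
For $\eps>0$ and $x\in\R$, put
\[
    p_\eps(x):=\Pp\bigl(W(t)\le\eps+2xt+t^2\text{ for all }t\ge0\bigr).
\]
Then
\begin{equation}\label{eq:survival}
    \lim_{\eps\downarrow0}\frac{p_\eps(x)}{\eps}=e^{2x^3/3}g(x),
    \qquad x\in\R.
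\end{equation}
This is the result of Groeneboom~\cite{Groeneboom} that underlies~\eqref{eq:fg}; see also \cite[Theorem~3.1(i) and Remark~3.1]{GLT}. The latter states it for the probability that Brownian motion with drift $-2t$, started from $-\eps$ at time $x$, never reaches zero. That probability lies between $p_{\eps-\eps^2}(x)$ and $p_\eps(x)$ for $\eps<1$, so the two formulations are equivalent.

\medskip
We also need that \emph{$g$ is analytic and positive on $\R$}. The Airy function has no zeros on the imaginary axis, and its standard asymptotics give
$1/|\Ai(iu)|\sim2\sqrt\pi\,|u|^{1/4}e^{-\sqrt2|u|^{3/2}/3}$ as $u\to\pm\infty$. Hence the integral in~\eqref{eq:fg} defines a nonzero entire function of $x$. By log-concavity, $\{g>0\}$ is an interval. Since $g$ cannot vanish on a half-line, this interval is $\R$.

\section{A \texorpdfstring{$3\times3$}{3 x 3} determinant and strict curvature}\label{sec:det}

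The first bound is a consequence of a general lemma. It is in the spirit of the classical nondegeneracy theorems for P\'olya frequency functions~\cite{HW,Karlin}, but needs only a Taylor expansion.

\begin{lemma}[No flat points]\label{lem:flat}
Let $G\colon\R\to(0,\infty)$ be analytic, integrable and log-concave, and fix $x\in\R$. If
\begin{equation}\label{eq:minor}
    \det\bigl[G(x+(i-j)\delta)\bigr]_{i,j=1}^3\ge0
    \qquad\text{for all }\delta>0,
\end{equation}
then $-(\log G)''(x)>0$.
\end{lemma}

\begin{proof}
Let $\beta=(\log G)'(x)$ and $h(t)=e^{-\beta t}G(x+t)/G(x)$. The function $h$ is analytic, and it is not constant because $G$ is integrable. It is log-concave with $h'(0)=0$, so its maximum is $h(0)=1$. Therefore
\[
    h(t)=1-ct^{2m}+O(|t|^{2m+1})
\]
for some $c>0$ and some integer $m\ge1$. Since $-(\log G)''(x)=-h''(0)$, it suffices to show that $m=1$.

The matrix $[h((i-j)\delta)]_{i,j=1}^3$ arises from the one in~\eqref{eq:minor} by multiplying rows and columns by positive numbers, so its determinant $D(\delta)$ is nonnegative. Put $\eta=c\delta^{2m}$ and $N=4^m$. As $\delta\downarrow0$,
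\[
    h(\pm\delta)=1-\eta+o(\eta),
    \qquad
    h(\pm2\delta)=1-N\eta+o(\eta).
\]
Subtract the middle row from the other two rows, and divide those two rows by $\eta$. This gives
\[
    0\le\lim_{\delta\downarrow0}\frac{D(\delta)}{\eta^2}
    =\det\begin{pmatrix}
        1&-1&1-N\\
        1&1&1\\
        1-N&-1&1
      \end{pmatrix}
    =N(4-N).
\]
Thus $4^m\le4$, and $m=1$.
\end{proof}

\begin{corollary}\label{cor:positive}
We have $v(x)>0$ for all $x\in\R$.
\end{corollary}

\begin{proof}
By Section~\ref{sec:known}, Lemma~\ref{lem:flat} applies to $G=g$: condition~\eqref{eq:minor} is~\eqref{eq:tp} with $x_i=x+i\delta$ and $y_j=j\delta$.
\end{proof}

\section{Pr\'ekopa's theorem and the tails}\label{sec:tails}

Pr\'ekopa's theorem~\cite{Prekopa} states that if $F\colon\R\times\R^n\to[0,\infty)$ is log-concave, then so is $x\mapsto\int_{\R^n}F(x,w)\dd w$. Applying it to Brownian paths by discretizing time is a standard device; see Borell~\cite{Borell} and Brascamp and Lieb~\cite{BL}. It is available here because the barrier $\eps+2xt+t^2$ is affine in $x$.

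\begin{lemma}[Linear curvature bound]\label{lem:linear}
The function $x\mapsto e^{2x^3/3}g(x)$ is log-concave. Equivalently, $v(x)\ge4x$ for all $x\in\R$.
\end{lemma}

\begin{proof}
Fix $\eps>0$, enumerate the positive rationals as $t_1,t_2,\dots$, and let $\varphi_n$ be the Gaussian density of $(W(t_1),\dots,W(t_n))$. The set
\[
    C_n=\{(x,w)\in\R\times\R^n:\ w_i\le\eps+2xt_i+t_i^2\text{ for }1\le i\le n\}
\]
is an intersection of half-spaces, so $\ind_{C_n}(x,w)\varphi_n(w)$ is log-concave in $(x,w)$. By Pr\'ekopa's theorem,
\[
    x\longmapsto\Pp\bigl(W(t_i)\le\eps+2xt_i+t_i^2\text{ for }1\le i\le n\bigr)
\]
is log-concave. These functions decrease to $p_\eps$ as $n\to\infty$, since $W$ has continuous paths. Pointwise limits preserve log-concavity, so $p_\eps$ is log-concave, and by~\eqref{eq:survival} so is $e^{2x^3/3}g(x)$. The logarithm of this last function has second derivative $4x-v(x)$, which is therefore nonpositive.
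\end{proof}

\begin{remark}[Relation to earlier work]
The limit $k(x)$ in~\eqref{eq:survival} is the factor in Chernoff's original formula $f(x)=\frac12k(x)k(-x)$~\cite{Chernoff}; the cubic exponents cancel in this product. The proof above shows that $k$ is log-concave without using Airy functions or total positivity, so it also recovers the log-concavity of $f$ proved in~\cite{BW}. The term $4x$, which in~\cite{ZZ} comes out of the convolution identity, is here the second derivative of the Cameron--Martin exponent $2x^3/3$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

The bounds on $v$ are Corollary~\ref{cor:positive} and Lemma~\ref{lem:linear}. Together they give
\[
    \kappa(x)=v(|x|)+v(-|x|)>4|x|,\qquad x\in\R.
\]
So the continuous function $\kappa$ is positive and tends to infinity as $|x|\to\infty$. It therefore attains its infimum, and the infimum is positive.\qed

\begin{thebibliography}{99}

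\bibitem{BW}
F.~Balabdaoui and J.~A. Wellner.
Chernoff's density is log-concave.
\emph{Bernoulli}, 20:231--244, 2014.

\bibitem{Borell}
C.~Borell.
Convex measures on locally convex spaces.
\emph{Ark. Mat.}, 12:239--252, 1974.

\bibitem{BL}
H.~J. Brascamp and E.~H. Lieb.
On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation.
\emph{J. Funct. Anal.}, 22:366--389, 1976.

\bibitem{Chernoff}
H.~Chernoff.
Estimation of the mode.
\emph{Ann. Inst. Statist. Math.}, 16:31--41, 1964.

\bibitem{Groeneboom}
P.~Groeneboom.
Brownian motion with a parabolic drift and Airy functions.
\emph{Probab. Theory Related Fields}, 81:79--109, 1989.

\bibitem{GLT}
P.~Groeneboom, S.~Lalley, and N.~Temme.
Chernoff's distribution and differential equations of parabolic and Airy type.
\emph{J. Math. Anal. Appl.}, 423:1804--1824, 2015. Numbering as in arXiv:1305.6053.

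\bibitem{HW}
I.~I. Hirschman and D.~V. Widder.
\emph{The Convolution Transform}.
Princeton University Press, 1955.

\bibitem{Karlin}
S.~Karlin.
\emph{Total Positivity, Vol.~I}.
Stanford University Press, 1968.

\bibitem{MS}
G.~Menon and R.~Srinivasan.
Kinetic theory and Lax equations for shock clustering and Burgers turbulence.
\emph{J. Stat. Phys.}, 140:1195--1223, 2010.

\bibitem{Prekopa}
A.~Pr\'ekopa.
On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem{Schoenberg}
I.~J. Schoenberg.
On P\'olya frequency functions. I. The totally positive functions and their Laplace transforms.
\emph{J. Analyse Math.}, 1:331--374, 1951.

\bibitem{ZZ}
X.~Zhang and Q.~Zhou.
Chernoff's density is strongly log-concave.
arXiv:2607.18619, 2026.

\end{thebibliography}

\end{document}
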